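# A Tree for 2-Generator Subgroups of SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Radin and Sadun's classification of the subgroups of $SO(3)$ generated by two rotations of finite order whose axes meet at a rational multiple of $\pi$. The orthogonal frames of $\mathbb R^3$, linked by rational turns about their own axes, form trees. We prove this by following the 2-adic sizes of the coordinates of one vector. Each presentation in the classification is then read off from stabilizers along a path with at most four edges.

Subject Classification: 51F25, 20E06, 20E08

## §1. Introduction

Call an angle *rational* if it is a rational multiple of $\pi$. Our subject is the group generated by two rotations of finite order whose axes meet at a rational angle. Such groups describe the orientations of tiles in certain tilings of space. Two examples were analyzed by Conway and Radin [CR]. Radin and Sadun then settled the case of perpendicular axes [RS1], and finally the general case [RS2]. We give a new proof of the whole classification, Theorems 1–5 of [RS2], and keep its numbering.

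Write $R_L^\theta$ for the rotation by $\theta$ about the line $L$, and $L(k)$ for the cyclic group generated by $R_L^{2\pi/k}$. Let $x,y,z$ be the coordinate axes. Given coprime positive integers $n$ and $m$ with $m>2$, let $\ell=R_z^{2\pi n/m}x$. The groups to be determined are
$$G_{n/m}(p,q)=\langle x(p),\ell(q)\rangle,\qquad G(p,q)=\langle x(p),z(q)\rangle,\qquad \hat G(m,4)=\langle x(m),y(4)\rangle .$$
In the last of these, $m$ may be any positive integer. We write $D_k$ for the dihedral group of order $2k$, square brackets for least common multiples, and $\rho(k)$ for the exponent of 2 in $k$.

Three elementary identities produce relations:
$$(R_x^\pi R_y^\theta)^2=1,\tag{1}$$
$$(R_x^{\pi/2}R_y^{\pi/2})^3=1,\tag{2}$$
$$R_\ell^\pi R_x^\pi=R_z^{4\pi n/m}.\tag{3}$$
The classification says that there are no other sources of relations. In outline:

**Theorem (Radin–Sadun).** *Each of these groups is a free or amalgamated product of at most three finite groups. Every factor is cyclic, dihedral, or the rotation group of a cube.*

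The proof in [RS2] rests on a "Foundation Lemma" from [RS1], which says that certain words are not the identity. That lemma is extended twice, and then in each family of cases arbitrary words are rewritten until one of the three versions applies. We know of no other proof of the full classification. Forest, Gosset, Kliuchnikov and McKinnon [FGKM] sharpened the Foundation Lemma by computing the exact denominators of the matrices involved. Serre [S2] brought in the 2-adic Bruhat–Tits tree when the orders are powers of 2. Ingalls, Jordan, Keeton, Logan and Zaytman [IJ1, IJ2] developed that approach for the ambient arithmetic groups, with [IJ1] quoting the structure of $\hat G(m,4)$ from Radin and Sadun.

We use a tree that is defined by Euclidean geometry and serves for all $p,q,m,n$ at once. A *frame* is a set of three mutually perpendicular lines through the origin. If $\Phi$ is a frame and $L\in\Phi$, the *pencil* $P(\Phi,L)$ is the set of frames $R_L^\theta\Phi$ with $\theta$ rational. Its *axis* $L$ is the only line common to all its members. Each frame lies in exactly three pencils, one for each of its lines.

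Form the graph whose vertices are all frames and all pencils, with each frame joined to the three pencils containing it. We denote the edge from $\Phi$ to $P(\Phi,L)$ by $(\Phi,L)$. The group $SO(3)$ acts on this graph, and a rotation fixes $(\Phi,L)$ exactly when it preserves both $\Phi$ and $L$.

To see that the graph has no circuits we need one arithmetic fact. Let $|\cdot|$ be any extension of the 2-adic absolute value to the algebraic numbers [L, Ch. XII]. Thus $|2|=1/2$, odd integers and roots of unity have absolute value 1, and algebraic integers have absolute value at most 1. Also $|a+b|=|b|$ whenever $|a|<|b|$.

**Cosine Lemma:** *If $\theta$ is rational and not a multiple of $\pi/2$, then $|\cos\theta|=|\sin\theta|>1$.*

Proof: The number $\eta=e^{2i\theta}$ is a root of unity other than $\pm1$. So some power $\omega$ of $\eta$ has order 4 or has odd prime order $k$. In the first case $(1-\omega)^2=-2\omega$. In the second, $1-\omega$ divides $k=\prod_{j=1}^{k-1}(1-\omega^j)$. In both cases $|1-\omega|>|2|$. Since $1-\eta$ divides $1-\omega$,
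$$|2\sin\theta|=|1-\eta|\ge|1-\omega|>|2|.$$
Hence $|\sin\theta|>1$, and $\cos^2\theta=1-\sin^2\theta$ gives $|\cos\theta|=|\sin\theta|$. ∎

**Tree Lemma:** *The graph of frames and pencils has no circuits.*

Proof: A circuit would give frames $\Phi_0,\Phi_1,\dots,\Phi_N=\Phi_0$ and lines $L_j\in\Phi_{j-1}\cap\Phi_j$ with $\Phi_j=R_{L_j}^{\theta_j}\Phi_{j-1}$. Here each $\theta_j$ is rational and not a multiple of $\pi/2$, and $L_j\ne L_{j+1}$. Choose a line $L_0\in\Phi_0$ different from $L_1$ and $L_N$. Let $v$ be a vector with coordinate 0 along $L_0$ and coordinate 1 along the other two lines of $\Phi_0$. Its coordinates in each $\Phi_j$ are algebraic numbers, defined up to sign. We claim:

> In the frame $\Phi_j$, the two coordinates of $v$ perpendicular to $L_j$ have the same absolute value, and the coordinate along $L_j$ has a strictly smaller one.

This holds for $j=0$. Suppose it holds for $j-1$. List the coordinates in $\Phi_{j-1}$ as $(a,b,c)$, with $a$ along $L_{j-1}$ and $c$ along $L_j$, so that $|a|<|b|=|c|$. With $\theta=\pm\theta_j$, the coordinates in $\Phi_j$ are
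$$(a\cos\theta+b\sin\theta,\ \ b\cos\theta-a\sin\theta,\ \ c).$$
By the Cosine Lemma the first two both have absolute value $|b|\,|\cos\theta|>|c|$. This proves the claim.

Taking $j=0$ and $j=N$, the unique smallest coordinate of $v$ in $\Phi_0$ lies along both $L_0$ and $L_N$, a contradiction. ∎

The arithmetic here has clear precedents. The use of a prime over 2, and of a pattern that survives multiplication, comes from [RS1]. The pattern "two large, one smaller" appears for rows of matrices in [FGKM, Theorem 4.1]. Following a single vector is the classical way to exhibit free groups of rotations [W].

Let $F=\{x,y,z\}$, and let $\mathcal T$ be the component of the graph containing $F$. It is a tree, and it is preserved by any rotation that fixes one of its vertices. Paths in $\mathcal T$ are understood not to backtrack. The next lemma is a standard ping-pong argument from Bass–Serre theory (compare [S1, Ch. I, §4]).

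**Amalgam Lemma:** *Let $K,H_1,H_2$ be groups of rotations fixing vertices $c,u_1,u_2$ of $\mathcal T$, respectively. Let $e_i$ be an edge on the path from $c$ to $u_i$. Suppose that*

*(a) the stabilizers of $e_i$ in $K$ and in $H_i$ are the same group $E_i$, and*

*(b) no path starting at $c$ contains both $e_2$ and an edge $ke_1$ with $k\in K$.*

*Then $\langle H_1,K,H_2\rangle=H_1*_{E_1}K*_{E_2}H_2$. If only $K$ and $H_1$ are given, then (a) alone implies $\langle K,H_1\rangle=K*_{E_1}H_1$.*

Proof: The edge $e_i$ cuts $\mathcal T$ in two. Let $Q_i$ be the side containing $u_i$, so $c\notin Q_i$. A path starting at a given vertex contains at most one edge at each distance from that vertex. So a rotation that moves an edge, and fixes a vertex on one side of it, carries the other side completely off itself. Together with (a) and (b), this gives:

(i) each $h\in H_i\setminus E_i$ maps the complement of $Q_i$ into $Q_i$;

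(ii) each $k\in K$ maps $Q_i$ into the complement of $Q_j$, unless $i=j$ and $k\in E_i$.

Write an element of the abstract amalgam, not in $K$, as $k_0h_1k_1\cdots h_Nk_N$ with $k_j\in K$, $h_j\in H_{i_j}$ and $N\ge 1$ minimal. By minimality $h_j\notin E_{i_j}$, and $k_j\notin E_{i_j}$ whenever $i_j=i_{j+1}$. Apply the factors to $c$, from right to left. By (i) and (ii), the result lies in $k_0Q_{i_1}$, which does not contain $c$. So the element is a nontrivial rotation. ∎

It remains to choose the groups and edges. Let $O$ be the stabilizer of $F$, which is the rotation group of a cube. It is generated by the quarter-turns about any two of $x,y,z$, and it permutes these lines transitively. Let $V\cong D_2$ consist of the identity and the half-turns about $x,y,z$. We shall use three evident facts.

1. A rotation that preserves two lines of $F$ lies in $V$.
2. For $L\in F$, the pencil $P_L=P(F,L)$ is fixed by $V$ and by every $L(k)$. The stabilizer of the edge $(F,L)$ is $L(4)V\cong D_4$.
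3. A group containing $L(k)$ and a rotation that takes $L$ to $M$ contains $M(k)$. A group containing $L(j)$ and $L(k)$ contains $L([j,k])$.

## §2. The groups $\hat G(m,4)$ and $G(p,q)$

In all presentations, $\alpha$ and $\beta$ stand for the standard generators of the two cyclic groups that define the group, in the order written in §1. An equality with an amalgam means that the natural map is an isomorphism.

**Theorem 1:**

1. *If $m$ is odd, then*
$$\hat G(m,4)=\langle\alpha,\beta:\alpha^m,\beta^4,(\alpha\beta^2)^2\rangle=D_m*_{\mathbb Z_2}\mathbb Z_4 .$$
2. *If $\rho(m)=1$, then*
$$\hat G(m,4)=\langle\alpha,\beta:\alpha^m,\beta^4,(\alpha\beta^2)^2,(\alpha^{m/2}\beta)^2\rangle=D_m*_{D_2}D_4 .$$
3. *If $4\mid m$, then*
$$\hat G(m,4)=\langle\alpha,\beta:\alpha^m,\beta^4,(\alpha\beta^2)^2,(\alpha^{m/2}\beta)^2,(\alpha^{m/4}\beta)^3\rangle=D_m*_{D_4}O .$$

Proof: The group $\hat G(m,4)$ is conjugate to $G(4,m)$, with the generators interchanged. So cases 1 and 2 are instances of Theorem 2, which is proved independently below.

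In case 3 the group is generated by $x(m)V\cong D_m$, which fixes $P_x$, and by $O$, which fixes $F$. Both contain the full stabilizer $x(4)V$ of the edge $(F,x)$ between these vertices. The Amalgam Lemma gives $D_m*_{D_4}O$.

For the presentation, put $\mu=R_y^\pi$ and $\tau=R_x^{\pi/2}$. Then
$$D_m=\langle\alpha,\mu:\alpha^m,\mu^2,(\alpha\mu)^2\rangle,\qquad O=\langle\tau,\beta:\beta^4,(\tau\beta^2)^2,(\tau\beta)^3\rangle .$$
The second is the usual presentation $\langle a,b:a^2,b^4,(ab)^3\rangle$ of the cube group, with $a=\tau\beta^2$ and $b=\beta^{-1}$. Amalgamation sets $\tau=\alpha^{m/4}$ and $\mu=\beta^2$. The relator $(\tau\beta^2)^2$ then follows from $\beta^4$ and $(\alpha\beta^2)^2$. The relator $(\alpha^{m/2}\beta)^2$ holds in $O$, so it may be added. ∎

**Theorem 2:**

1. *If $p$ and $q$ are odd, then*
$$G(p,q)=\langle\alpha,\beta:\alpha^p,\beta^q\rangle=\mathbb Z_p*\mathbb Z_q .$$
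2. *If $p$ is even and $q$ is odd, then*
$$G(p,q)=\langle\alpha,\beta:\alpha^p,\beta^q,(\alpha^{p/2}\beta)^2\rangle=\mathbb Z_p*_{\mathbb Z_2}D_q .$$
3. *If $p$ is even and $\rho(q)=1$, then*
$$G(p,q)=\langle\alpha,\beta:\alpha^p,\beta^q,(\alpha^{p/2}\beta)^2,(\alpha\beta^{q/2})^2\rangle=D_p*_{D_2}D_q .$$
4. *If $4\mid p$ and $4\mid q$, then $G(p,q)=\hat G([p,q],4)$.*

Proof: In cases 1–3, let $E\subset V$ be generated by the half-turns lying in $x(p)$ or $z(q)$. It normalizes both cyclic groups. The groups $x(p)E$ and $z(q)E$ fix the two ends of the path $P_x,F,P_z$, and $E$ fixes its edge $e=(F,z)$.

An element of $x(p)$ that fixes $e$ preserves $x$ and $z$, so it lies in $E$. An element of $z(q)$ that fixes $e$ lies in $z(4)$, and hence in $E$, since $4\nmid q$. So both groups have stabilizer $E$ at $e$, and
$$G(p,q)=x(p)E\,*_E\,z(q)E .$$
In the three cases $E$ is $1$, $\langle R_x^\pi\rangle$ and $V$, which gives the stated amalgams. The presentations follow from those of the factors, on writing $R_x^\pi=\alpha^{p/2}$ and, in case 3, $R_z^\pi=\beta^{q/2}$.

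In case 4 both groups contain $O$, so by fact 3 both equal $\langle O,x([p,q])\rangle$. ∎

## §3. The groups $G_{n/m}(p,q)$

Put $G=G_{n/m}(p,q)$, $A=R_x^{2\pi/p}$ and $B=R_\ell^{2\pi/q}$. A half-turn interchanges $x$ and $\ell$, so we may assume $\rho(p)\ge\rho(q)$. If $\rho(m)=1$, then adding $\pi$ to the angle leaves the line $\ell$ unchanged and replaces $m$ by $m/2$. So we may also assume that $m$ is odd or divisible by 4. With these conventions Theorem 3 covers odd $q$, and Theorems 4 and 5 cover even $q$.

Let $F'=R_z^{2\pi n/m}F$. This frame contains $\ell$ and $z$, and it lies in the pencil $P_z$. Write $O'$, $V'$ and $P_\ell$ for the analogues of $O$, $V$ and $P_x$. If $m=4$, then $F'=F$ and $\ell=y$. Otherwise $F'\neq F$, and the path from $P_x$ to $P_\ell$ is
$$P_x\ \text{---}\ F\ \text{---}\ P_z\ \text{---}\ F'\ \text{---}\ P_\ell .\tag{4}$$

**Theorem 3:** *Let $q$ be odd. If $p$ is odd or $m\ne4$, then*
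$$G=\langle\alpha,\beta:\alpha^p,\beta^q\rangle=\mathbb Z_p*\mathbb Z_q .$$
*If $p$ is even and $m=4$, then*
$$G=\langle\alpha,\beta:\alpha^p,\beta^q,(\alpha^{p/2}\beta)^2\rangle=\mathbb Z_p*_{\mathbb Z_2}D_q .$$

Proof: For $m=4$ this is Theorem 2. For $m\neq4$, the groups $x(p)$ and $\ell(q)$ fix the two ends of (4). Consider the edge $(F',\ell)$. Its stabilizer in $\ell(q)$ is trivial because $q$ is odd. Its stabilizer in $x(p)$ is trivial because $\ell$ is neither parallel nor perpendicular to $x$. Now apply the Amalgam Lemma. ∎

From here on $p$ and $q$ are even. By (3), $G$ contains $R_z^{4\pi n/m}$, and therefore
$$z(m)\subset G\ \text{ if $m$ is odd},\qquad z(m/2)\subset G\ \text{ if } 4\mid m.\tag{5}$$
To find the other rotations in $G$, we move cyclic groups from one axis to another by fact 3. This device is taken from [RS2].

**Theorem 4:** *Let $p$ and $q$ be even. Then $G=G([p,q],m)$ in each of the following cases:*

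1. *$m$ is odd;*
2. *$\rho(m)=2$, $4\mid p$ and $4\mid q$;*
3. *$\rho(p)\ge\rho(m)\ge3$.*

Proof: An element of $z(m)$ takes $x$ to $\ell$. So $G\subset G([p,q],m)$, with equality as soon as $z(m)\subset G$. In case 1 this inclusion is (5). In case 3, $G$ contains $x(4)$ and $z(4)$, hence $O$, hence $z(p)$. It therefore contains $z([p,m/2])\supset z(m)$.

For case 2, assume at first only that $\rho(m)=2$ and $4\mid p$. Since $n$ and $m/4$ are both odd, an element of $z(m/2)$ takes $\ell$ to $y$. An element of $x(p)$ takes $y$ to $z$. Hence
$$G=\langle x(p),z(m/2),\ell(q)\rangle=\langle x(p),z(m/2),z(q)\rangle=G(p,t),\qquad t=[q,m/2].\tag{6}$$
If also $4\mid q$, then $m\mid t$, so $z(m)\subset G$. ∎

**Theorem 5:** *Let $p$ and $q$ be even and $4\mid m$.*

1. *If $\rho(p)=\rho(q)=1$, then*
$$G=\langle\alpha,\beta,\gamma:\alpha^p,\beta^q,\gamma^2,(\alpha\gamma)^2,(\beta\gamma)^2,(\alpha^{p/2}\beta^{q/2})^{m/4}\gamma\rangle ,$$
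*where $\gamma=R_z^\pi$. Thus $G$ is $D_p*_{\mathbb Z_2}D_q$ modulo the last relator.*

2. *If $\rho(m)>\rho(p)\ge\rho(q)>1$, put $r=[p,q,m/2]$. Then*
$$G=G_{1/2r}(4,4)=G(r,4)*_{D_r}G(r,4).$$
*The factors are $\langle z(r),x(4)\rangle$ and its conjugate by $R_z^{\pi/r}$, and $D_r=\langle z(r),R_x^\pi\rangle$.*

3. *If $\rho(m)>\rho(p)>\rho(q)=1$, put $r=[p,m/2]$. Then*
$$G=G_{1/2r}(4,q)=G(r,4)*_{D_2}D_q .$$
*The factors are $\langle z(r),x(4)\rangle$ and $\langle B,R_z^\pi\rangle$, and $D_2=\langle B^{q/2},R_z^\pi\rangle$.*

4. *If $\rho(m)=2$ and $\rho(p)>\rho(q)=1$, put $t=[q,m/2]$. Then*
$$G=G_{1/2t}(p,2)=D_p*_{D_2}D_t .$$
*The factors are $\langle A,R_z^\pi\rangle$ and $\langle z(t),B^{q/2}\rangle$, and $D_2=\langle A^{p/2},R_z^\pi\rangle$.*

Proof: In case 4 we have $\rho(t)=1$. By (6), both $G$ and $G_{1/2t}(p,2)$ equal $G(p,t)$. Case 3 of Theorem 2 gives the amalgam, and $z(t)V=\langle z(t),B^{q/2}\rangle$ by (3).

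We treat cases 1–3 together, putting $r=m/2$ in case 1. In all three cases $r$ is even, and $2r/m$ and $n$ are odd integers. So $\ell$ makes an angle with $x$ that is an odd multiple of $\pi/r$.

Let $K=z(r)V\cong D_r$. It fixes $c=P_z$, and it contains $V'$ by (3). Choose the other data for the Amalgam Lemma from this table.

| | $H_1$ | $u_1$ | $e_1$ | $E_1$ |
|---|---|---|---|---|
| $4\nmid p$ | $x(p)V\cong D_p$ | $P_x$ | $(F,x)$ | $V$ |
| $4\mid p$ | $O$ | $F$ | $(F,z)$ | $z(4)V$ |

Choose $H_2,u_2,e_2,E_2$ in the same way, with $q,\ell,F',O',V'$ in place of $p,x,F,O,V$.

*These groups generate $G$.* By (5), $G$ contains $z(m/2)$, and hence $V$ and $V'$. If $4\mid p$, then $8\mid m$, so $G$ contains $x(4)$ and $z(4)$, hence $O$, hence $z(p)$. Likewise, if $4\mid q$, it contains $O'$ and $z(q)$. So $G$ contains $K$, $H_1$ and $H_2$. Conversely, $x(p)\subset\langle K,H_1\rangle$ and $\ell(q)\subset\langle K,H_2\rangle$, by fact 3 when the order is divisible by 4.

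*Condition (a).* In the first row, an element of $K$ that fixes $(F,x)$ preserves $z$ and $x$, so it lies in $V$. The stabilizer in $x(p)V$ is also $V$, since $4\nmid p$. In the second row $4\mid r$, so both $K$ and $O$ contain the full stabilizer of $(F,z)$. The same reasoning applies to $e_2$.

*Condition (b).* Suppose a path starting at $P_z$ contains $e_2$ and $ke_1$. In case 1 this forces $kP_x=P_\ell$, so $\ell=kx$. In cases 2 and 3 it forces $kF=F'$, so $\ell$ is $kx$ or $ky$; here $y\in Kx$, since $4\mid r$. In every case $\ell\in Kx$. But the lines of $Kx$ make angles with $x$ that are even multiples of $\pi/r$. As $r$ is even, $\ell$ is not among them.

The Amalgam Lemma now gives, in cases 1, 2 and 3 respectively,
$$G=D_p*_{D_2}D_{m/2}*_{D_2}D_q,\qquad G=O*_{D_4}D_r*_{D_4}O',\qquad G=O*_{D_4}D_r*_{D_2}D_q.\tag{7}$$
It remains to put these in the stated forms.

In case 1, (3) shows that the middle factor is $\langle a,b:a^2,b^2,(ab)^{m/2}\rangle$ with $a=R_x^\pi$ and $b=R_\ell^\pi$, and that $(ab)^{m/4}=R_z^\pi$. The outer factors are dihedral, generated by $A,R_z^\pi$ and by $B,R_z^\pi$. Amalgamation sets $a=\alpha^{p/2}$ and $b=\beta^{q/2}$, and identifies the three copies of $R_z^\pi$ with one generator $\gamma$. The relators of the middle factor then become redundant, leaving the stated presentation.

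In cases 2 and 3, the two-factor Amalgam Lemma gives $O*_{D_4}D_r=\langle z(r),x(4)\rangle\cong G(r,4)$. Some $k\in z(r)$ takes $\ell$ to the line at angle $\pi/r$ from $x$. So in case 2 the group $D_r*_{D_4}O'=\langle K,kO'k^{-1}\rangle$ is the conjugate of $\langle K,O\rangle$ by $R_z^{\pi/r}$. Regrouping (7) gives the stated amalgams. Finally, $G=\langle H_1,K,kH_2k^{-1}\rangle$. These are exactly the three groups that our construction assigns to $G_{1/2r}(4,4)$ in case 2, and to $G_{1/2r}(4,q)$ in case 3. ∎

## §4. Conclusions and Remarks

All the number theory in the classification lies in the inequality $|\cos\theta|>1$, which is used once, in the Tree Lemma. The proof needs no exact denominators, no separate treatment of prime-power orders, and no rewriting of words for individual groups. The three intermediate families of Theorem 5, argued separately in [RS2], come from the single decomposition (7).

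The Foundation Lemma, which we did not use, can be recovered from the tree. Let $S=R_y^{\pi/2}$, and let $T_1,\dots,T_N$ be rotations about $x$ through rational angles that are not multiples of $\pi/2$. Let $g_0\in O$, and put $g_j=g_{j-1}S^{a_j}T_j$ with each $a_j$ odd. Then $g_{j-1}F$ and $g_jF$ are distinct members of a pencil with axis $g_jx$. The next axis is $g_{j+1}x=g_jz$, which is different. So $g_NF$ lies at distance $2N$ from $F$ in $\mathcal T$, and $g_N\notin O$ when $N>0$.
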